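\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{BT}{Theorem (Bellamy--Thiel)}
\newtheorem*{cor}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\g}{\mathfrak g}

\title{The rank-one property from the trace of a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy and Thiel proved that, for certain prime free Frobenius extensions $R\subset H$, the Cartan matrix of each block of $H/\m H$ has rank one. We give a half-page proof, based on the fact that a commutator has trace zero. It uses only Wedderburn theory and linear algebra, and it does not need their Frobenius, Gorenstein or regularity hypotheses. A separate argument, counting eigenvalues instead of adding them, also removes the restrictions on the characteristic and on the residue field.
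\end{abstract}

\maketitle

\section{Introduction}

Throughout, we assume:
\begin{itemize}
\item[$(*)$] $H$ is a prime ring that is free of finite rank over a central subring $R$, and the centre $Z$ of $H$ is integrally closed.
\end{itemize}
Let $d$ be the PI degree of $H$. Fix a maximal ideal $\m$ of $R$, and put
\[
k=R/\m,\qquad A=H/\m H .
\]
The \emph{Cartan matrix} $C_B$ of a block $B$ of the finite-dimensional $k$-algebra $A$ is the matrix of composition multiplicities $[P:L]$. Here $P$ runs over the indecomposable projective $B$-modules and $L$ over the simple ones. The algebra $A$ is \emph{split} if $\End_A(L)=k$ for every simple module $L$.

\subsection*{Known results}
Thiel conjectured that, for restricted rational Cherednik algebras at $t=0$, the multiplicity matrix of the baby Verma modules has rank one on each block \cite{Th}. By BGG reciprocity, this is equivalent to the same statement for the Cartan matrix. Bonnaf\'e and Rouquier proved the conjecture using a splitting extension of the centre and decomposition maps \cite[Proposition~14.4.2]{BR}. Some Lie-theoretic cases were deduced from known multiplicities in \cite[Proposition~4.16]{Cores}. The general result is \cite[Theorem~2.4]{BT}, which we state with the standing hypotheses listed in \cite[\S2.3]{BT}.

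\begin{BT}
In addition to $(*)$, suppose that
\begin{enumerate}
\item $H$ is a free Frobenius extension of $R$, the ring $R$ is regular, and $Z$ is Gorenstein;
\item $d$ is invertible in $H$, and $A$ is split;
\item for every block $B$, the matrix $C_B$ is nonzero over $k$.
\end{enumerate}
Then every $C_B$ has rank one over $k$.
\end{BT}

For an affine algebra over an algebraically closed field of characteristic zero, (2) and (3) are automatic, and the rank over $k$ is the rank over $\mathbb Q$. This case is \cite[Theorem~1.1]{BT}.

The only earlier proof of the general theorem that I know is the one in \cite{BT}. It uses two duality results of Braun \cite{Br} to show that the Nakayama centre of $H$ reduces to a free rank-one module over the Gorenstein algebra $Z/\m Z$. It then places the image of the Higman map in the socle of that module. A theorem of Lorenz and Fitzgerald Tokoly \cite{LF} identifies the dimension of this image with the rank of the Cartan matrix over $k$. Finally, M\"uller's theorem matches the blocks of $A$ with those of $Z/\m Z$.

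\subsection*{What is new}
Our main contribution is a direct proof of the following formula that uses none of these ingredients. It also needs no completion, no lifting of idempotents and no decomposition maps.

\begin{thm}\label{A}
Assume $(*)$, that $d$ is invertible in $H$, and that $A$ is split. For each simple $A$-module $L$ there is a scalar $\omega_L\in k$ such that
\[
[P:L]=\omega_L\cdot\dim_k P\qquad\text{in }k
\]
for every indecomposable projective module $P$ in the block of $L$.
\end{thm}

Thus, over $k$, each $C_B$ is a column times a row, so it has rank one whenever it is nonzero. This is the Bellamy--Thiel theorem in every characteristic, with hypothesis (1) deleted.

Section~\ref{sec:facts} recalls the textbook facts we use, and Section~\ref{sec:proof} proves Theorem~\ref{A}. Section~\ref{sec:more} is a supplement, not needed for that proof. It shows that (2) and (3) can be deleted as well if the rank is taken over $\mathbb Q$.

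\begin{thm}\label{B}
Assume only $(*)$. Then every $C_B$ has rank one over $\mathbb Q$.
\end{thm}

To my knowledge, Theorem~\ref{B} is new in this generality. It applies to enveloping algebras and to Cherednik algebras at $t=1$ in positive characteristic, which are identified in \cite[\S3.3]{BT} as lying beyond the method used there.

\section{Standard facts}\label{sec:facts}

\subsection*{The ring of fractions}
A nonzero central element of a prime ring is not a zero divisor. So $R$ has a field of fractions $K$, and $H$ embeds in $Q=H\otimes_RK$. The algebra $Q$ is prime and finite-dimensional over $K$, hence simple. Its centre $F=KZ$ is therefore a field, namely the field of fractions of $Z$. By Wedderburn theory \cite[\S7]{Re},
\[
Q\otimes_F\overline F\cong M_d(\overline F),
\]
where $\overline F$ is an algebraic closure of $F$; the size $d$ of these matrices is the PI degree.

Every $a\in H$ satisfies a monic polynomial over $R$, by the Cayley--Hamilton theorem for left multiplication by $a$ on $H$. Hence the eigenvalues of $a$, viewed in $M_d(\overline F)$, are integral over $R$.

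\subsection*{Blocks}
The indecomposable projective modules in a block $B$ of $A$ are the modules $Ae$, with $e\in B$ a primitive idempotent. If $L$ is the simple quotient of $Ae$, then every finite-dimensional $A$-module $V$ satisfies
\begin{equation}\label{eq:mult}
\dim_k eV=[V:L]\cdot\dim_k\End_A(L).
\end{equation}
The centre $Z(B)$ is a finite-dimensional commutative algebra without nontrivial idempotents. So it is local, and each of its elements is a unit or nilpotent.

\section{Proof of Theorem~\ref{A}}\label{sec:proof}

Let $B$ be the block of $L$, and let $e\in B$ be a primitive idempotent such that $L$ is the simple quotient of $Ae$. Choose any preimage $a\in H$ of $e$; it need not be idempotent.

\medskip\noindent
\textbf{Step 1: modulo commutators in $Q$, the element $a$ lies in $Z$.}
The commutators in $M_d(\overline F)$ span the matrices of trace zero. As $d\ne0$ in $F$, the scalar matrices form a complement to this subspace. Taking the span of commutators commutes with extending the field, so $Q=F\oplus[Q,Q]$. Write
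\[
a=z+c,\qquad z\in F,\quad c\in[Q,Q].
\]
Taking traces in $M_d(\overline F)$ shows that $dz$ is the sum of the eigenvalues of $a$, so $dz$ is integral over $R$. Since $Z$ is integrally closed and contains $d^{-1}$, we get $z\in Z$. Let $\bar z$ be its image in $A$.

\medskip\noindent
\textbf{Step 2: commutators have trace zero.}
Write $P=Af$ with $f\in B$ idempotent, and choose any preimage $b\in H$ of $f$. For $u,v\in Q$, the map $x\mapsto(uv-vu)xb$ is the commutator of the $K$-linear endomorphisms $x\mapsto ux$ and $x\mapsto vxb$ of $Q$, so it has trace zero. Hence the maps $x\mapsto axb$ and $x\mapsto zxb$ have the same trace over $K$. In an $R$-basis of $H$, both have matrices with entries in $R$. Reducing these matrices modulo $\m$ gives
\begin{equation}\label{eq:trace}
\tr_k\bigl(A\to A,\ x\mapsto exf\bigr)=\tr_k\bigl(A\to A,\ x\mapsto\bar zxf\bigr).
\end{equation}

\medskip\noindent
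\textbf{Step 3: evaluate both sides.}
The map on the left is a projection onto $eAf=eP$. By \eqref{eq:mult}, its trace is $[P:L]$.

The right side is the trace of $\bar z$ on $Af=P$. As $A$ is split, $\bar z$ acts on $L$ by a scalar $\omega_L\in k$, which does not depend on $P$. The element $(\bar z-\omega_L)1_B$ of $Z(B)$ kills $L$, so it is not a unit and is therefore nilpotent. Thus the right side equals $\omega_L\cdot\dim_kP$. \qed

\medskip

Writing a Cartan invariant as the trace of $x\mapsto exf$ is classical. The element $z$ is $d^{-1}$ times the reduced trace of $a$, and this normalised trace is used in \cite{Br,BT} to split $Z$ off from $H$. The simplification comes from \eqref{eq:trace}: the idempotent $e$ and the central element $\bar z$ have the same trace on projective modules.

\section{Removing the remaining hypotheses}\label{sec:more}

In characteristic $p$, the trace of a projection gives its rank only modulo $p$, whereas the number of nonzero eigenvalues gives the rank exactly. The resulting argument is a direct form of Brauer's relation $C=D^{T}D$ between Cartan and decomposition matrices. The idea of splitting the generic algebra and then reducing is also the one used in \cite{BR}.

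We need one more standard fact \cite[\S9]{Re}. Each $a\in Q$ has a \emph{reduced characteristic polynomial} $\chi_a\in F[t]$. For every embedding $\sigma$ of $F$ in an algebraically closed field $\Omega$, the polynomial $\sigma(\chi_a)$ is the characteristic polynomial of $a$ in $Q\otimes_{F,\sigma}\Omega\cong M_d(\Omega)$. If $a\in H$, then the roots of $\chi_a$ are integral over $R$, so $\chi_a\in Z[t]$.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Omega$ be an algebraic closure of $K$, and let $S$ be the integral closure of $R$ in $\Omega$. By lying over, there is a maximal ideal $\M$ of $S$ containing $\m$.

Take a composition series of the commutative algebra $F\otimes_K\Omega$ as a module over itself. Its factors are copies of $\Omega$ on which $F$ acts through $K$-embeddings $\sigma_1,\dots,\sigma_n\colon F\to\Omega$, possibly with repetitions. Applying $Q\otimes_F-$ gives a filtration of $Q\otimes_K\Omega$ by two-sided ideals, whose factors are the bimodules $Q\otimes_{F,\sigma_i}\Omega\cong M_d(\Omega)$. On a matrix algebra, the map $x\mapsto axb$ is the Kronecker product of $a$ and $b^T$. So for $a,b\in H$, the characteristic polynomial of the $R$-linear map $x\mapsto axb$ on $H$ factors in $S[t]$ as
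\begin{equation}\label{eq:char}
\prod_{i=1}^n\ \prod_{\alpha,\beta}(t-\alpha\beta),
\end{equation}
where $\alpha$ and $\beta$ run over the roots of $\sigma_i(\chi_a)$ and $\sigma_i(\chi_b)$, with multiplicity.

Let $m_i(a)$ be the number of roots of $\sigma_i(\chi_a)$ outside $\M$, with multiplicity. Suppose that $a$ and $b$ are preimages of idempotents $e,f$ in a block $B$. Modulo $\M$, the polynomial \eqref{eq:char} is the characteristic polynomial of a projection of $A$ onto $eAf$. Counting its nonzero roots gives an equality of integers
\begin{equation}\label{eq:sum}
\dim_k eAf=\sum_{i=1}^n m_i(a)\,m_i(b).
\end{equation}

Since $Z$ is integral over $R$, each $\sigma_i$ induces a homomorphism $Z\to S/\M$. Let $\n_i$ be its kernel. Let $\n$ be the kernel of the map from $Z$ to the residue field of $Z(B)$. The image of this map is a $k$-subalgebra of a finite field extension of $k$, so $\n$ is maximal. There are two cases.
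\begin{itemize}
\item If $\n_i\ne\n$, choose $z\in\n\setminus\n_i$. The map $x\mapsto ex\bar z$ on $A$ is nilpotent. By \eqref{eq:char} for the pair $(a,z)$, we have $\alpha\,\sigma_i(z)\in\M$ for every root $\alpha$ of $\sigma_i(\chi_a)$. As $\sigma_i(z)\notin\M$, it follows that $m_i(a)=0$.
\item If $\n_i=\n$, then $d-m_i(a)$ is the order of vanishing at $t=0$ of the image of $\chi_a$ in $(Z/\n)[t]$. So $m_i(a)$ has the same value $m(a)$ for all such $i$, and likewise for $b$.
\end{itemize}
Let $N$ be the number of indices $i$ with $\n_i=\n$; it depends only on $B$. Then \eqref{eq:sum} becomes
\[
\dim_k eAf=N\,m(a)\,m(b).
\]
Choose one primitive idempotent for each simple $B$-module, and one preimage of each. As $e$ and $f$ run over these idempotents, the matrix $(\dim_k eAf)$ is a column times a row, and its diagonal is nonzero. So it has rank one over $\mathbb Q$. By \eqref{eq:mult}, it differs from $C_B$, up to transposition, by an invertible diagonal factor.
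\end{proof}

\begin{cor}
Let $k$ be algebraically closed of characteristic $p>0$. The Cartan matrix of each block of the following algebras has rank one over $\mathbb Q$:
\begin{enumerate}
\item[(a)] the reduced enveloping algebra $U_\xi(\g)$, for any finite-dimensional restricted Lie algebra $\g$ over $k$ and any $\xi\in\g^*$;
\item[(b)] the restricted rational Cherednik algebra at $t=1$ of a finite pseudo-reflection group $W$ over $k$ with $p\nmid2|W|$, for any parameter $c$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By the PBW theorem, $H=U(\g)$ is a domain and is free of finite rank over its $p$-centre $R$. Its centre is integrally closed by Zassenhaus \cite{Za}. So $(*)$ holds, and each $U_\xi(\g)$ has the form $H/\m H$.

(b) Let $\mathfrak h$ be the reflection representation. Brown and Changtong \cite[\S\S2.2, 3.2, 4.2]{BC} show that $H=H_{1,c}(W)$ is a prime noetherian maximal order, free of finite rank over the central subalgebra $R=(S(\mathfrak h)^p)^W\otimes(S(\mathfrak h^*)^p)^W$. If $z\in F$ is integral over $Z$, then $rH[z]\subset H$ for some nonzero $r\in R$, so $H[z]=H$ by maximality. Thus $Z$ is integrally closed and $(*)$ holds. The restricted algebra is $H/\m H$ for the augmentation ideal $\m$ of $R$.
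\end{proof}

Part (b) is the Cartan matrix form of an expectation stated after Proposition~4.16 of \cite{Cores}.

\end{document}
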